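# Convex local solutions of degenerate Hessian equations: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S_k(X)$ be the $k$-th elementary symmetric function of the eigenvalues of a symmetric $n\times n$ matrix $X$, where $2\le k\le n$. Consider
$$S_k(D^2u)=K(y)\,g(y,u,Du)\tag{1}$$
under the following hypothesis.

**(H)** $K$ is smooth and nonnegative near $y_0$, with $K(y_0)=0$ and $\operatorname{rank}D^2K(y_0)\ge n-k+1$. The function $g$ is smooth and positive near $(y_0,u_0,p_0)$.

Tian and Xu [TX, Theorem 1.1] assert that under (H), for every $s\ge 2[n/2]+5$, equation (1) has a strictly convex $H^s$ solution near $y_0$. Here *strictly convex* means convex and not affine on any segment.

**That statement cannot be proved at full strength, because it is false for every $k$ with $2\le k\le n-1$.** We prove this. We also give a short proof of the whole case $k=n$, and of corrected statements for $k<n$.

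### Previous results

For $k=n$ and $K\ge0$, local solutions of any prescribed finite smoothness were obtained by Lin [Li] for $n=2$ and by Hong and Zuily [HZ] for all $n$. These papers, like [TX], use Nash–Moser iteration.

For $k<n$, Chen and Han [CH] and Tian, Wang and Xu [TWX] constructed smooth local solutions with uniformly elliptic linearization. Those solutions are not convex when $K(y_0)=0$.

Khuri [Kh] found locally unsolvable Monge–Ampère equations of degenerate hyperbolic and mixed type. I know of no earlier correction of [TX].

### New results

Throughout, write
$$d=k-1,\qquad m=n-k+1,\qquad y=(x,z)\in\mathbb R^d\times\mathbb R^m .$$
Let $\mathcal H$ be the set of positive $C^\infty$ functions on the closed unit ball. It is open in a Fréchet space, so it is a Baire space.

**Theorem A.** *Let $2\le k\le n-1$. For every $h$ outside a meagre subset of $\mathcal H$, the equation*
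$$S_k(D^2u)=|z|^2h(y)\tag{2}$$
*has no strictly convex $C^2$ solution in any ball about the origin.*

Equation (2) satisfies (H) with $g\equiv1$, and $H^s\subset C^2$ for $s\ge2[n/2]+5$. So Theorem A refutes the assertion of [TX]. One invalid step there is Lemma 7.1, which concludes that certain second derivatives of a correction term $w$ vanish by letting $\varepsilon\to0$, although $w$ depends on $\varepsilon$.

**Theorem B.** *Assume (H) and let $s\ge3$ be an integer. Then (1) has a $C^s$ solution near $y_0$ with $S_j(D^2u)\ge0$ for $1\le j\le k$. It can be chosen strictly convex in each of the following cases:*

* *(a) $k=n$;*
* *(b) $K(y)\ge c|y-y_0|^N$ near $y_0$ for some $c,N>0$, for example when $D^2K(y_0)$ has rank $n$;*
* *(c) $K$ and $g$ are real analytic, in which case the solution is analytic.*

Part (a) is the full assertion of [TX] for $k=n$. Existence in that case is due to [Li, HZ], and what is new is the proof. One maximum principle estimate for the nonlinear equation replaces the tame estimates, the smoothing operators and the Nash–Moser iteration. For $k<n$, I do not decide the case of general smooth data with $n-k+1<\operatorname{rank}D^2K(y_0)<n$.

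Sections 2–3 prove Theorem B. Sections 4–5 are independent of them and prove Theorem A.

### Standard tools

We write $A:X=\sum A_{ij}X_{ij}$. Besides Schauder theory [GT] and the stability of viscosity solutions [CC], we use four facts.

* **(T1)** If $S_1(X),\dots,S_k(X)>0$, then $(\partial S_k/\partial X_{ij})>0$; if moreover $k=n$, then $X>0$ [CNS]. Applying this to $X+\delta I$ shows that $(\partial S_k/\partial X_{ij})\ge0$ when $S_1,\dots,S_{k-1}>0$ and $S_k\ge0$.
* **(T2)** If $f\ge0$ on $\mathbb R^n$, then $|Df|^2\le2\|D^2f\|_\infty f$. This is Glaeser's inequality, which follows from Taylor's formula.
* **(T3)** (Krylov–Safonov, [GT, Chapter 9].) Let $Lw=f$, with $L$ uniformly elliptic, in nondivergence form, and with bounded coefficients. Then $w$ satisfies interior Hölder estimates in terms of $\sup|w|+\sup|f|$. If $w\ge0$, then $\sup_Sw\le C(\inf_Sw+\sup|f|)$ on each compact connected subset $S$ of the domain.
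* **(T4)** (Hörmander [Hö].) A sum of squares of smooth vector fields which, together with their brackets, span at every point is hypoelliptic.

## 2. Local solvability by the maximum principle

Write $F[w]=F(y,w,Dw,D^2w)$ and $F^{ij}=\partial F/\partial X_{ij}$.

**Proposition 1.** *Let $F(y,w,\xi,X)$ be smooth with $(F^{ij})\ge0$ near $0$. Suppose $F(0)=0$ and $F^{nn}(0)=1$. For each $s\ge3$, the equation $F[w]=0$ has a $C^s$ solution near $0$ with $D^2w(0)=0$ and*
$$\partial^\alpha w(0)=0\qquad\text{for }|\alpha|\le s,\ \alpha_n\le1.\tag{3}$$

The proof applies elliptic regularization and Oleinik's inequality, both from the linear theory [OR], directly to the nonlinear equation.

**Proof.** *Step 1: a periodic problem.* Let $\mathcal L=\sum F^{ij}(0)\partial_{ij}$, and set
$$F_\varepsilon(y,w,\xi,X)=\varepsilon^{-1}F(\varepsilon^2y,\varepsilon^5w,\varepsilon^3\xi,\varepsilon X)=\sum F^{ij}(0)X_{ij}+E_\varepsilon .$$
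As $\varepsilon\to0$, $E_\varepsilon\to0$ with all derivatives on bounded sets. If $w$ solves $F_\varepsilon[w]=0$, then $\varepsilon^5w(y/\varepsilon^2)$ solves the original equation. So it suffices to treat $F_\varepsilon$.

Work on the torus $[-\pi,\pi]^n$. Choose a cutoff $0\le\chi\le1$ supported in the unit ball and equal to $1$ near $0$. Choose a smooth $\beta(y_n)\ge0$ that vanishes near $0$ and equals $2$ for $|y_n|\ge1$. Let $\mathcal B$ be the closed unit ball in the space of polynomials $P$ of degree at most $s$ with $\mathcal LP=0$. For $P\in\mathcal B$, $0<\nu\le\varepsilon$ and $0\le\tau\le1$, consider
$$\nu\Delta w+\mathcal Lw-\beta w+\tau\chi E_\varepsilon[w+P]=0.\tag{4}$$

The function $\varphi=2+\cos y_n$ satisfies $(\mathcal L-\beta)\varphi\le-1/2$. Hence $\mathcal M\varphi\le-1/3$ for every degenerate elliptic operator $\mathcal M$ whose coefficients are close enough to those of $\mathcal L-\beta$. Looking at a positive maximum of $f/\varphi$ gives, for $\delta\ge0$,
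$$\mathcal Mf\ge-\delta\quad\Longrightarrow\quad f\le9\delta.\tag{5}$$

*Step 2: the estimate.* Below, $o(1)$ tends to $0$ as $\varepsilon\to0$, uniformly in $w,P,\nu,\tau$. We claim that smooth solutions of (4) satisfy
$$\|w\|_{C^{s+1}}\le1\quad\Longrightarrow\quad\|w\|_{C^{s+1}}=o(1).\tag{6}$$
By (5), $\|w\|_\infty=o(1)$. By interpolation, $\|w\|_{C^s}=o(1)$.

The principal coefficient matrix of the linearization of (4) is
$$A(y)=\nu I+(1-\tau\chi)\big(F^{ij}(0)\big)+\tau\chi\big(F_\varepsilon^{ij}[w+P]\big)\ge\nu I,$$
and $\|D^2A\|_\infty=o(1)$. Given a symmetric matrix $S$, apply (T2) to the diagonal entries of $A$ in an eigenbasis of $S$. This gives Oleinik's inequality
$$|\partial_rA:S|\le o(1)\,\big(\operatorname{tr}SAS\big)^{1/2}.\tag{7}$$
For $|\alpha|=s+1$, differentiating (4) gives
$$\mathcal M\,\partial^\alpha w=-\sum_r\alpha_r\,\partial_rA:D^2\partial^{\alpha-e_r}w+o(1),$$
where $\mathcal M=A:D^2+b\cdot D-\beta$ and $b=\tau\chi\,\partial_\xi E_\varepsilon=o(1)$. Put
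$$\Psi=\sum_{|\alpha|=s+1}(\partial^\alpha w)^2,\qquad G=\sum_{|\alpha|=s+1}A\,D\partial^\alpha w\cdot D\partial^\alpha w .$$
By (7),
$$\mathcal M\Psi\ge2G+\beta\Psi-o(1)\big(\sqrt G+1\big)\ge-o(1).$$
So $\Psi=o(1)$ by (5), which proves (6).

*Step 3: existence.* Fix a small $\varepsilon$. Consider the set of $\tau$ for which (4) has a smooth solution with $\|w\|_{C^{s+1}}\le1$. It contains $0$. It is closed by Arzelà–Ascoli and Schauder regularity. It is open by (6) and the implicit function theorem in $C^{s+1,1/2}$, because the linearization is elliptic, has index zero, and is injective by (5).

So there is a solution $w_P$ for $\tau=1$. By (5) it is unique in the unit ball of $C^2$. By compactness it therefore depends continuously on $P$ in $C^s$.

Since $F^{nn}(0)\ne0$, there is a unique polynomial $\Pi w$ of degree at most $s$ that satisfies $\mathcal L\Pi w=0$ and shares with $w$ the derivatives listed in (3). By (6), the map $P\mapsto-\Pi w_P$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $P$, and then $w_P+P$ satisfies (3).

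Let $\nu\to0$. Near $0$, a subsequence of these functions converges in $C^s$ to a solution $w$ of $F_\varepsilon[w]=0$ satisfying (3). Finally, $D^2w(0)=\mu\,e_n\otimes e_n$ for some $\mu$. In the relevant bounded range, $F_\varepsilon(0,0,0,\mu\,e_n\otimes e_n)$ is strictly increasing in $\mu$ and vanishes at $0$. Hence $\mu=0$. ∎

## 3. Proof of Theorem B

Translate, subtract an affine function from $u$, and move a constant from $g$ to $K$. We may then assume $(y_0,u_0,p_0)=0$ and $g(0)=1$. After a rotation, $D^2K(0)$ is diagonal and its last $m$ entries $2c_1,\dots,2c_m$ are positive.

Near $0$, the set $\Sigma=\{K_z=0\}$ is a graph $z=\zeta(x)$, with $\zeta(0)=0$ and $D\zeta(0)=0$. Put $t=z-\zeta(x)$ and $\kappa(x)=K(x,\zeta(x))\ge0$. Then
$$K=\kappa(x)+\sum c_jt_j^2+O(|y||t|^2),\qquad\text{so}\qquad K\asymp\kappa+|t|^2 .\tag{8}$$

### Existence

Let $U$ be any smooth function with $U=\frac12|x|^2+O(|y|^3)$. Let $X'$ denote $X$ without its last row and column. For $u=U+w$, write (1) as
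$$F[w]:=\frac{S_k(D^2u)-Kg(y,u,Du)}{S_{k-1}((D^2u)')}=0 .$$
The denominator is the coefficient of $u_{nn}$ in the numerator, and it equals $1$ at the base point. Thus $F$ is $u_{nn}$ plus a function of the other variables. In particular, $(F^{ij})$ does not depend on $u_{nn}$.

We may therefore compute $(F^{ij})$ at the value of $u_{nn}$ for which $F=0$. There $S_k=Kg\ge0$. Also $S_1,\dots,S_{k-1}>0$, since the matrix is close to $\operatorname{diag}(I_d,0)$. By (T1), $(F^{ij})\ge0$.

The hypotheses of Proposition 1 persist in the coordinates $(x,t)$, and we apply it there. We obtain a $C^s$ solution $u$ with $D^2u(0)=\operatorname{diag}(I_d,0)$. Near $0$ it has $S_j(D^2u)>0$ for $j<k$ and $S_k(D^2u)\ge0$. This proves the first assertion.

### Strict convexity and case (a)

It suffices to show that, near $0$,
$$D^2u>0\quad\text{wherever }K>0.\tag{9}$$
Indeed, (8) and (9) give $D^2u>0$ off $\Sigma$, so $u$ is convex. A segment on which $u$ is affine must lie in $\Sigma$. This is impossible, because near $0$ the form $D^2u$ is positive on the tangent spaces of $\Sigma$.

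For $k=n$, (9) is immediate from (T1). **This proves (a).**

### Cases (b) and (c)

We use a variant of the approximate solution in [TX]. For a small $a>0$, take
$$U=\frac{|x|^2}2+\frac{\kappa(x)|t|^2}{2m}+a|t|^4+\frac1{12}\sum_j\big(c_j-4(m+2)a\big)t_j^4 .$$
By (T2), applied after multiplying by a cutoff, $|D\kappa|\le C\sqrt\kappa$ and $\sqrt K$ is Lipschitz near $0$. With (8) this gives
$$D^2U=\operatorname{diag}(I_d,0)+O(K),\qquad U_{zz}\ge cKI,\qquad \operatorname{tr}U_{zz}=K+O(|y|K).\tag{10}$$

Since $S_k(\operatorname{diag}(I_d,0)+X)=\operatorname{tr}X_{zz}+O(|X|^2)$, the smooth function $f=-F[0]$ is $O(|y|K)$. In particular $f=O(|y|^3)$, so $D^2f=O(|y|)$. Interpolating on the ball of radius $\sqrt{K(y)}$ about $y$ gives $Df=O(|y|\sqrt K)$.

In case (b), take $w$ as above, with $s\ge N+5$. In case (c), $F$ is analytic, and we take the Cauchy–Kovalevskaya solution with zero Cauchy data on $\Gamma=\{t_m=0\}$. In both cases, every $(x,t)$-derivative of $w$ of order at most $4$ containing at most one $\partial_{t_m}$ is $O(|y|K)$ on $\Gamma$. In case (b) this follows from (3).

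The identity $F[w]-F[0]=f$ is a linear equation for $w$ with $C^2$ coefficients, and the coefficient of $w_{t_mt_m}$ is close to $1$. Differentiate it at most twice and solve successively for the remaining derivatives. On $\Gamma$ we get
$$|w|+|Dw|+|D^2w|\le C|y|K,\qquad|D^3w|\le C|y|\sqrt K,\qquad|D^4w|\le C|y| .$$
The same bounds hold in the coordinates $(x,z)$. The last one holds in a full neighbourhood of $0$, because $w\in C^5$. Taylor expansion in $z$ from $(x,\zeta(x))\in\Gamma$ now gives
$$|D^2w|\le C|y|\big(\kappa+\sqrt\kappa\,|t|+|t|^2\big)\le C|y|K .$$
By (10), the Schur complement $u_{zz}-u_{zx}u_{xx}^{-1}u_{xz}$ is at least $(c-C|y|)KI$. This proves (9), and with it Theorem B. ∎

## 4. A linear obstruction

From now on $2\le k\le n-1$, so $d\ge1$ and $m\ge2$.

The idea behind Theorem A is that convexity forces the whole Schur complement to vanish on the *axis* $\{z=0\}$, while the equation controls only one trace of it. When $m\ge2$, the problem is overdetermined. This section proves the corresponding linear statement.

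Use coordinates $(p,z)\in\mathbb R^d\times\mathbb R^m$, and put
$$\rho=\max(|p|^{1/2},|z|),\qquad Q_R=\{\rho<R\},\qquad w_R(p,z)=w(R^2p,Rz).$$
Fix positive definite matrices $a_0,c_0$, and let $L_0=a_0:D_z^2+|z|^2c_0:D_p^2$. Consider operators
$$Lw=a:w_{zz}+|z|\,b:w_{pz}+|z|^2c:w_{pp}+|z|^2e\cdot w_p\tag{11}$$
with coefficients continuous off the axis. Conditions on $Lw$ are imposed only off the axis.

Call $L$ *$\eta$-close* if $|a-a_0|+|b|+|c-c_0|+|e|\le\eta$. Fix $\eta_0\in(0,1)$ so small that the $\eta_0$-close operators are uniformly elliptic, with common constants, on each compact set off the axis.

Define $L^R$ by $L^Rw_R=R^2(Lw)_R$. Its coefficients are $a_R,b_R,c_R,R^2e_R$. Thus closeness is preserved by dilations with $R\le1$, and also by translations in $p$.

**Lemma 2.** *Let $\mathcal S$ be the set of $w\in C^2(Q_1)$ with $|w|\le1$ and $|z||Lw|\le1$ for some $\eta_0$-close $L$. Then $\mathcal S$ is precompact for locally uniform convergence.*

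**Proof.** Equicontinuity off the axis follows from (T3). At points of the axis we prove decay of oscillation.

Let $\beta=|z|+\frac18-|p|^2$. Since $m\ge2$, we have $a:D_z^2|z|\ge2c_1/|z|$ for a fixed $c_1>0$. Hence, for a small fixed $\delta\le1/8$,
$$|z|L\beta\ge c_1\quad\text{in }Z=\{|p|\le\tfrac12,\ |z|\le\delta\}.$$

Suppose $0\le w\le1$ and $|z||Lw|\le\epsilon$ in $Q_1$. The set $S=\{|p|\le\frac12,\ |z|=\delta\}$ is connected. Replacing $w$ by $1-w$ if necessary, assume $\sup_Sw\ge\frac12$. By (T3), there is a fixed $\mu\in(0,1)$ such that $w\ge\mu$ on $S$ whenever $\epsilon$ is small. Fix such an $\epsilon<\mu c_1$.

Then $w-\mu\beta\ge0$ on $\partial Z$. This function has no interior minimum off the axis, since $L(w-\mu\beta)<0$. It has none on the axis, because of the term $-\mu|z|$. So $w\ge\mu\beta\ge\mu/16$ on $Q_\delta$.

Rescaling, we find for $w\in\mathcal S$ and small boxes centred at any point of the axis that
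$$\operatorname{osc}_{Q_{\delta R}}w\le(1-\mu/16)\max\big(\operatorname{osc}_{Q_R}w,\ R/\epsilon\big).$$
Iterating gives equicontinuity at that point. ∎

**Lemma 3.** *Let $\gamma\in\{\frac32,\frac52\}$, $R_j\to\infty$ and $\eta_j\to0$. Let $L_j$ be $\eta_j$-close on $Q_{R_j}$. Suppose $W_j\in C^2(Q_{R_j})$, $|W_j|\le C\rho^\gamma$, and $|z|L_jW_j\to0$ uniformly on bounded sets. Then $W_j\to0$ locally uniformly.*

**Proof.** By Lemma 2, applied after dilation on each fixed box, it suffices to show that every locally uniform subsequential limit $W$ is zero. Off the axis, $L_0W=0$ in the viscosity sense, hence classically.

The axis is removable. Let $\varphi$ be a test function, and let $\chi(z)$ be a cutoff equal to $1$ near $0$. Then
$$\int WL_0\varphi=\int WL_0\big(\chi(z/\delta)\varphi\big).$$
As $\delta\to0$, the terms with $p$-derivatives tend to $0$. In the terms with $z$-derivatives we may replace $W$ by $W(p,z)-W(p,0)$, so these terms are $o(\delta^{m-2})$. Thus $L_0W=0$ in distributions on $\mathbb R^n$.

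The operator $L_0$ is a sum of squares satisfying the hypothesis of (T4). So $W$ is smooth, and the closed graph theorem gives interior estimates for all derivatives. After dilation these read
$$\sup_{Q_{R/2}}|\partial_p^\alpha\partial_z^{\alpha'}W|\le C_{\alpha,\alpha'}R^{\gamma-2|\alpha|-|\alpha'|}.$$
Letting $R\to\infty$ shows that $W$ is a polynomial of weighted degree less than $\gamma$, where $p$ has weight $2$ and $z$ has weight $1$. The bound $|W|\le C\rho^\gamma$ near $0$ forces $W=0$. ∎

The next lemma is a blow-up argument in the style of Simon [Si]. Put
$$T_{3/2}w=w(0)+w_z(0)\cdot z,\qquad T_{5/2}w=T_{3/2}w+w_p(0)\cdot p .$$

**Lemma 4.** *Let $\gamma\in\{\frac32,\frac52\}$. There are $\eta,C>0$ with the following property. Suppose $L$ is $\eta$-close and $w\in C^2(Q_1)$ satisfies*
$$|w|\le1,\qquad|z||Lw|\le\rho^{\gamma-1},\qquad w_{zz}=O(|z|^2).$$
*Then $|w-T_\gamma w|\le C\rho^\gamma$ in $Q_1$. The constant $C$ does not depend on the constant in $O(|z|^2)$.*

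**Proof.** Near $0$,
$$w=w(p,0)+w_z(p,0)\cdot z+O(|z|^4)=T_{5/2}w+O(\rho^3).$$
So $\Theta=\sup_{Q_1}\rho^{-\gamma}|w-T_\gamma w|$ is finite.

If the lemma fails, there are examples $w_j,L_j$ with $\eta_j\to0$ and $\Theta_j\to\infty$. The polynomials $T_\gamma w_j/\Theta_j$ have weighted degree less than $\gamma$, and they are bounded by $\Theta_j^{-1}+\rho^\gamma$ on $Q_1$. Therefore they tend to $0$. It follows that $V_j=(w_j-T_\gamma w_j)/\Theta_j$ tends to $0$ uniformly, and that
$$|V_j|\le\rho^\gamma,\qquad|z||L_jV_j|\le o(1)\rho^{\gamma-1}.$$

Choose a point with $\rho=r_j>0$ at which $|V_j|\ge r_j^\gamma/2$. Then $r_j\to0$. Lemma 3 applies to $r_j^{-\gamma}(V_j)_{r_j}$. But each of these functions has modulus at least $\frac12$ somewhere on $\{\rho=1\}$, a contradiction. ∎

Since $m\ge2$, there is a nonzero quadratic form $q(z)$ with $a_0:D^2q=0$. Choose $\psi\in C_c^\infty(\{|z|<1\})$ equal to $q$ near $0$, and put
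$$\phi=a_0:D^2\psi .$$
Then $\phi$ vanishes near $0$. Multiplying $q$ and $\psi$ by a constant, assume $|\phi|\le\frac14$.

**Lemma 5.** *There is $\eta\in(0,\eta_0]$ for which the following situation is impossible: $0<r\le\eta$, $L$ is $\eta$-close, and $w\in C^2(Q_1)$ satisfies*
$$|w|\le1,\qquad w_{zz}=O(|z|^2),\qquad\big|Lw-r^{-1/2}\lambda\,\phi(z/r)\big|\le|z|^2,$$
*where $\lambda$ is a function with $|\lambda|\le2$ on $Q_1$ and $|\lambda-1|\le\eta$ on $Q_{r/\eta}$.*

**Proof.** Otherwise there are examples with $\eta_j\to0$. They satisfy $|z||L_jw_j|\le2\rho^{1/2}$. By Lemma 4 with $\gamma=\frac32$, the functions
$$W_j=r_j^{-3/2}(w_j-T_{3/2}w_j)_{r_j}$$
satisfy $|W_j|\le C\rho^{3/2}$ on $Q_{1/r_j}$. For the dilated operators $\tilde L_j$ we have
$$|\tilde L_jW_j-\tilde\lambda_j\phi(z)|\le r_j^{5/2}|z|^2,$$
where $\tilde\lambda_j\to1$ uniformly on bounded sets. Since $|\psi|\le C\rho^{3/2}$, Lemma 3 applies to $W_j-\psi$. Hence $W_j\to\psi$.

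On the other hand, $|\tilde L_jW_j|\le C|z|^2$ on $Q_1$, because $\phi$ vanishes near $0$. Also $T_{5/2}W_j$ vanishes on $\{p=0\}$. Lemma 4 with $\gamma=\frac52$ gives $|W_j(0,z)|\le C|z|^{5/2}$, with $C$ independent of $j$. So $|q(z)|\le C|z|^{5/2}$ near $0$, which is absurd. ∎

## 5. Proof of Theorem A

As in Lewy's nonsolvability theorem [Le], we use Baire category. A counting argument, in the spirit of Kolmogorov's metric entropy, will produce two solutions whose difference contradicts Lemma 5.

### Step 1: the partial Legendre transform

This transform is a standard tool for degenerate Monge–Ampère equations; see [GP, Kh].

Let $u$ be a strictly convex $C^2$ solution of (2) near $0$. Subtract its tangent plane at $0$. For small $\delta>0$, the function $u(x,0)-\delta|x|^2$ has an interior minimum in a small ball, and $u_{xx}>0$ there. So $u_{xx}(x_0,0)>0$ at some rational point $x_0$. Subtracting a linear function, assume $u_x(x_0,0)=0$.

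Near $(x_0,0)$, use the $C^1$ coordinates $(p,z)=(u_x,z)$ and set $v=u-x\cdot p$. Then $v_p=-x$ and $v_z=u_z$, so $v\in C^2$. With $A=u_{xx}=(-v_{pp})^{-1}$ and $B=v_{pz}$, the chain rule gives
$$D^2u=Y+\operatorname{diag}(0,v_{zz}),\qquad Y=(I\ \ B)^TA\,(I\ \ B).$$
In particular, $v_{zz}$ is the Schur complement of $u_{xx}$, so $v_{zz}\ge0$.

The matrix $Y$ has rank $d=k-1$. Hence $S_k(Y)=0$. In an eigenbasis one sees that the derivative of $S_k$ at $Y$ is $S_d(Y)$ times the orthogonal projection onto $\ker Y=\{(-B\xi,\xi):\xi\in\mathbb R^m\}$. Here $S_d(Y)=\det A\,\det(I+BB^T)$, and the $zz$ block of the projection is $(I+B^TB)^{-1}$.

Dividing (2) by $\det A$ therefore gives
$$\mathsf a(v_{pz}):v_{zz}+\mathcal R(D^2v)=|z|^2\,h(-v_p,z)\det(-v_{pp}),\tag{12}$$
where
$$\mathsf a(B)=\det(I+BB^T)(I+B^TB)^{-1}>0 .$$
The remainder $\mathcal R$ is a polynomial in $v_{zz}$ with no constant or linear term. Its coefficients are smooth functions of $v_{pz}$ and of $v_{pp}<0$.

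On the axis, $D^2u\ge0$ and $S_k(D^2u)=0$. So $D^2u$ has rank at most $d$ there, which means $v_{zz}=0$. Nearby, $v_{zz}$ is small and nonnegative, so the left side of (12) is at least $c|v_{zz}|$. Thus $v_{zz}=O(|z|^2)$.

For rational $x_0$ and $j\in\mathbb N$, let $\mathcal P(x_0,j)$ be the set of pairs $(h,v)\in\mathcal H\times C^2(\overline{Q_{1/j}})$ that satisfy (12) and
$$v_p(0)=-x_0,\qquad|(v_p,z)|<1,\qquad v_{pp}<0,\qquad|v_{zz}|\le j|z|^2 .$$
We have shown that every $h$ admitting a strictly convex solution occurs in one of these countably many sets. Each is a separable metric space. So Theorem A follows from this claim.

**Claim.** *Every $(h_0,v_0)\in\mathcal P(x_0,j)$ has a neighbourhood $\mathcal N$ in $\mathcal P(x_0,j)$ whose projection to $\mathcal H$ is nowhere dense.*

### Step 2: the equation for differences

Subtract equation (12) for two pairs $(h,v)$ and $(h',v')$, and apply the mean value formula. The difference $w=v-v'$ satisfies $w_{zz}=O(|z|^2)$ and
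$$Lw=|z|^2\det(-v_{pp})\,(h-h')(-v_p,z),\tag{13}$$
where $L$ has the form (11). Since $|v_{zz}|,|v'_{zz}|\le j|z|^2$, its coefficients are
$$a=\langle\mathsf a(v_{pz})\rangle+O(|z|^2),\qquad b=O(|z|),$$
$$c=h'(-v'_p,z)\langle\operatorname{cof}(-v_{pp})\rangle+O(|z|^2),\qquad e=O(1).$$
Here $\langle\cdot\rangle$ is the average along the segment from $D^2v'$ to $D^2v$. The bounds are uniform for pairs near $(h_0,v_0)$.

Apply Section 4 with
$$a_0=\mathsf a\big((v_0)_{pz}(0)\big),\qquad c_0=h_0(x_0,0)\operatorname{cof}\big(-(v_0)_{pp}(0)\big).$$
This fixes $\mathcal S$, $\phi$, and the number $\eta$ of Lemma 5. Put $D_0=\det(-(v_0)_{pp}(0))$. Choose $\mathcal N$ and $R_0\le1/j$ so small that the following hold for all pairs in $\mathcal N$.

1. $L^{R_0}$ is $\eta$-close on $Q_1$. (The dilation makes $e$ small.)
2. On $Q_{R_0}$ we have $|v-v'|\le1$, $|D^2v|\le C$, and $|\det(-v_{pp})/D_0-1|\le\eta$.
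3. Every $x$ in a fixed neighbourhood of $x_0$ equals $-v_p(p,0)$ for some $p$ with $|p|\le C|x-x_0|$.

The third property follows from the inverse function theorem, since $v_{pp}$ is uniformly close to a fixed invertible matrix.

Suppose, for a contradiction, that the projection of $\mathcal N$ is dense in a nonempty open subset of $\mathcal H$. Then for some $h_1\in\mathcal H$ and some integer $N$, its closure contains every smooth function sufficiently close to $h_1$ in $C^N$.

### Step 3: many perturbations

Let $J$ be a large integer, and put
$$\sigma=8^{-J},\qquad r=16^{-J},\qquad\epsilon=r^{N+3},\qquad\theta=16^{-(N+4)} .$$
Then $\epsilon r=\theta^J$, and $\theta$ does not depend on $J$.

Choose a cutoff $0\le\chi\le1$ on $\mathbb R^d$ that equals $1$ for $|x|\le1$ and is supported in $|x|<2$. For $1\le i\le J^2$, let $x_i=x_0+4i\sigma e_1$ and $\chi_i(x)=\chi((x-x_i)/\sigma)$. The $\chi_i$ have disjoint supports. For $\omega\in\{0,1\}^{J^2}$, define
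$$\hat h_\omega=h_1+\frac{\epsilon\,\phi(z/r)}{D_0|z|^2}\sum_i\omega_i\chi_i(x).$$
These functions are smooth, and $\|\hat h_\omega-h_1\|_{C^N}\le C\epsilon r^{-N-2}=Cr$. So for large $J$ there are pairs $(h_\omega,v_\omega)\in\mathcal N$ with $h_\omega$ as close to $\hat h_\omega$ as we please.

By (13), we can thus arrange that every difference $w=v_\omega-v_{\omega'}$ satisfies
$$|Lw-\epsilon\lambda\phi(z/r)|\le\epsilon^2|z|^2\quad\text{on }Q_{R_0},\tag{14}$$
where
$$\lambda=\frac{\det(-(v_\omega)_{pp})}{D_0}\sum_i(\omega_i-\omega_i')\,\chi_i\big(-(v_\omega)_p\big).$$
Since $|\lambda|\le2$ and $|\phi|\le\frac14$, it follows that
$$|z||Lw|\le\epsilon r=\theta^J.\tag{15}$$

### Step 4: two of the solutions are very close

By Lemma 2, the restrictions of $\mathcal S$ to $Q_{1/2}$ can be covered by finitely many sets of diameter at most $\theta$ in the supremum norm. Let $M$ be the number of these sets. It does not depend on $J$. Put $R_l=2^{-l}R_0$.

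We show that for $0\le l\le J$, the indices $\omega$ split into at most $M^l$ classes, within each of which
$$|v_\omega-v_{\omega'}|\le\theta^l\quad\text{on }Q_{R_l}.$$
For $l=0$ this is property 2. Given a class at level $l<J$, fix a member $\omega'$. By (15) and property 1, the functions $\theta^{-l}(v_\omega-v_{\omega'})_{R_l}$, for $\omega$ in the class, belong to $\mathcal S$. The covering then splits the class into at most $M$ classes at level $l+1$. This completes the induction.

For large $J$ we have $2^{J^2}>M^J$. So there are $\omega\ne\omega'$ for which $w=v_\omega-v_{\omega'}$ satisfies
$$|w|\le\theta^J=\epsilon r\quad\text{on }Q_{R_J}.$$

### Step 5: the contradiction

Exchanging $\omega$ and $\omega'$ if necessary, choose $i$ with $\omega_i-\omega'_i=1$. By property 3, $-(v_\omega)_p(p_i,0)=x_i$ for some $p_i$ with
$$|p_i|\le CJ^28^{-J}=o(R_J^2).$$
Put $R=R_J/2$. For large $J$, the box $(p_i,0)+Q_R$ lies in $Q_{R_J}$. Define
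$$\tilde r=r/R,\qquad\tilde w(p,z)=\frac{w(p_i+R^2p,\,Rz)}{\epsilon\,r^{1/2}R^{3/2}}\quad\text{on }Q_1 .$$
Let $\tilde L$ and $\tilde\lambda$ be the translated and dilated $L$ and $\lambda$. For large $J$, all the conditions of Lemma 5 hold:

* $\tilde L$ is $\eta$-close, $\tilde r\le\eta$, and $\tilde w_{zz}=O(|z|^2)$.
* $|\tilde w|\le(r/R^3)^{1/2}=C\,2^{-J/2}\le1$.
* By (14), $|\tilde L\tilde w-\tilde r^{-1/2}\tilde\lambda\,\phi(z/\tilde r)|\le\epsilon\,\tilde r^{-1/2}R^2|z|^2\le|z|^2$, and $|\tilde\lambda|\le2$.
* On $(p_i,0)+Q_{r/\eta}$ we have $|(v_\omega)_p+x_i|\le Cr/\eta\le\sigma$. Hence $|\tilde\lambda-1|\le\eta$ on $Q_{\tilde r/\eta}$.

This contradicts Lemma 5. The Claim follows, and with it Theorem A. ∎
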